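# Mean field limit for disordered diffusions with singular interactions: a proof by coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luçon and Stannat proved a law of large numbers, with rates, for disordered diffusions on a box of $\mathbf Z^d$ whose interaction is weighted by a $P$-nearest-neighbor cutoff or by a power law of exponent $\alpha<d$. We give a short proof of this result. Each diffusion is coupled with a copy of the nonlinear process placed at a uniform random point of its lattice cell. One Gronwall inequality then reduces the theorem to an estimate on Riemann sums. The proof covers every $\alpha<d$, degenerate noise, one-sided Lipschitz dynamics and arbitrary weak solutions of the McKean–Vlasov equation. It needs no moment assumption and works in every $L^p$. In the power-law case, the rate it gives is optimal for the distance considered.

## 1. Introduction

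The aim of this paper is to give a short proof of the main theorem of Luçon and Stannat [8]. That theorem concerns diffusions $\theta_i$ in $\mathbf R^m$, indexed by $\Lambda_N=\{-N,\dots,N\}^d$, placed at the points $x_i=i/(2N)$ and governed by

$$
d\theta_i=c(\theta_i,\omega_i)\,dt+\frac1{|\Lambda_N|}\sum_{j\ne i}\Gamma(\theta_i,\omega_i,\theta_j,\omega_j)\Psi(x_i,x_j)\,dt+\sigma\,dB_i .
\tag{1.1}
$$

The $\omega_i$ form a random environment and $\Psi$ is a spatial weight. The motivating example is a network of FitzHugh–Nagumo neurons. There the drift $c$ is cubic, hence only one-sided Lipschitz, and the matrix $\sigma$ may be degenerate.

### 1.1. Empirical measure and mean-field limit

The object of interest is the empirical measure

$$
\nu^{(N)}_t=\frac1{|\Lambda_N|}\sum_{j\in\Lambda_N}\delta_{(\theta_j(t),\omega_j,x_j)} .
$$

It is shown in [8] that $\nu^{(N)}_t$ converges, at an explicit speed, to any weak solution $\nu_t$ of a McKean–Vlasov equation. The main case is $\Psi(x,y)=|x-y|^{-\alpha}$ with $\alpha<d$. Convergence is measured against test functions that are as singular as $\Psi$.

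### 1.2. Existing literature and motivations

**1.2.1. The nonspatial case.** For $\Psi\equiv1$, the classical argument compares the particles with independent nonlinear processes driven by the same Brownian motions; see Sznitman [12]. We follow this method.

**1.2.2. The spatial case.** The proof in [8] is based instead on the propagator of the limiting diffusion. It requires:

- the stability of weighted Hölder spaces under this propagator;
- martingale estimates, and a Gronwall argument over a family of distances;
- bounds on singular lattice sums, proved by induction on $d$;
- a Yosida approximation of the whole system.

Coupling has since been applied to spatial models. Bayraktar, Chakraborty and Wu [2] treat bounded weights. The closest work is that of Luçon [7], who allows one-sided Lipschitz drifts and unbounded weights with $\sup_x\int\Psi(x,y)^2dy<\infty$. For the power law this means $\alpha<d/2$, and the convergence of the empirical measure is stated there for regular test functions, without a rate. Fluctuations are studied in [9, 11].

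Drawing one label uniformly in each cell of a partition is stratified sampling. For particle systems it appears in Lacker and Soret [6] and in Amini, Cao, Cardaliaguet and Sulem [1]. The latter use it in a synchronous coupling, with bounded weights and elliptic noise. Our contribution is to show that this device also handles singular weights and singular test functions, and gives the exact rate.

### 1.3. Main lines of proof and organization of the paper

We cut the unit cube into $|\Lambda_N|$ equal cells, one for each site. We couple $\theta_j$ with a nonlinear process located at a uniform point of the $j$th cell. The laws of these independent processes average *exactly* to $\nu_t$. Consequently we never need to know how $\nu_t$ depends on the position, and no test function has to be propagated in time.

We measure the coupling error by its maximum over the sites. The Gronwall constant then involves only the row sums of $\Psi$, which are bounded for every $\alpha<d$.

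Section 2 states the results. Section 3 identifies any weak solution with the law of the nonlinear process. Section 4 proves one estimate valid for general weights. Sections 5 and 6 apply it to the two models. The Appendix proves the linear uniqueness lemma used in Section 3.

Besides Itô's formula and basic facts on differential equations, we use two textbook results: the Marcinkiewicz–Zygmund inequality, and Kolmogorov's backward equation for smooth bounded drifts. No result of [8] is used.

## 2. Mathematical set-up and main results

### 2.1. The model

Fix $T>0$ and $\sigma\in\mathbf R^{m\times m}$. Write

$$
D=[-\tfrac12,\tfrac12]^d,\qquad z=(\theta,\omega,x)\in\mathcal Z=\mathbf R^m\times\mathbf R^n\times D,\qquad h=\frac1{2N+1},
$$

so that $|\Lambda_N|=h^{-d}$. In (1.1), the variables $\theta_i(0)\sim\zeta$, $\omega_i\sim\mu$ and the standard Brownian motions $B_i$ are all independent. We set $\nu_0=\zeta\otimes\mu\otimes dx$.

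The weight $\Psi:D^2\to[0,\infty)$ is Borel. We put $\Psi(x,x)=0$, so that the sum in (1.1) may run over all $j$.

### 2.2. Notation and assumptions

**Assumption 2.1** (Dynamics). The function $c$ is Borel, bounded on bounded sets and locally Lipschitz in $\theta$. For some $L\ge0$,

$$
(\theta-\theta')\cdot\big(c(\theta,\omega)-c(\theta',\omega)\big)\le L|\theta-\theta'|^2\qquad\text{for all }\theta,\theta',\omega .
$$

The function $\Gamma$ is bounded and Lipschitz, and we write $\|\Gamma\|=\max(\|\Gamma\|_\infty,\|\Gamma\|_{\rm Lip})$.

This follows from Assumption 2.2 of [8]. We assume nothing on $\zeta$ and $\mu$.

**Assumption 2.2** (Weight). One of the following holds.

**(H1)** For some $R\in(0,1]$ and all $x\ne y$, we have $\Psi(x,y)=\chi_R(x-y)$, where $\chi_R=(2R)^{-d}\mathbf 1_{[-R,R]^d}$.

**(H2)** Let $\alpha\in[0,d)$. Fix $\gamma\in[\alpha,d/2)$ if $\alpha<d/2$, and $\gamma=d/2$ otherwise. Put $\beta=(2\gamma-\alpha)\wedge1$. There are constants $\mathcal I_1,\mathcal I_2,\mathcal I_3$ such that, for $x,y\ne a$,

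$$
|x-a|^\alpha\,\Psi(a,x)\le\mathcal I_1,
\tag{2.1}
$$

$$
\int_D|\Psi(x,u)-\Psi(y,u)|\,du\le\mathcal I_2|x-y|^{(d-\alpha)\wedge1},
\tag{2.2}
$$

$$
\big||x-a|^{2\gamma}\Psi(a,x)-|y-a|^{2\gamma}\Psi(a,y)\big|\le\mathcal I_3|x-y|^\beta .
\tag{2.3}
$$

In both cases $S=\sup_x\int_D\Psi(x,y)\,dy$ is finite.

**Remark 2.3.** In [8], condition (2.3) is printed with the two arguments of $\Psi$ exchanged, but it is applied in the form (2.3); see the proof of Proposition 6.5 there. The two forms agree for symmetric weights.

In general (2.3) is the correct reading. Indeed, $\Psi(x,y)=\mathbf 1_{\mathbf Q^d}(y)$ satisfies the printed conditions with $\alpha=0$. With $c=0$, $\sigma=0$ and $\Gamma\equiv1$, the particles then move at speed $1-h^d$ while the limit stays at rest.

All the stochastic equations below have additive noise and a drift that is locally Lipschitz and one-sided Lipschitz. Subtracting the noise turns them into ordinary differential equations. They therefore have unique global solutions, which are measurable functions of their data.

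The difference $\delta$ of two solutions with the same noise is $C^1$. We shall use that, if $\delta(0)=0$ and $G\ge0$,

$$
\delta\cdot\dot\delta\le|\delta|\,G\quad\Longrightarrow\quad|\delta(t)|\le\int_0^tG(s)\,ds .
\tag{2.4}
$$

### 2.3. The McKean–Vlasov equation

Let $\mathcal T$ be the set of Borel functions on $\mathcal Z$ that vanish for large $|\theta|+|\omega|$, are smooth in $\theta$, and are bounded together with each of their $\theta$-derivatives. For a drift $b(t,z)$, put

$$
\mathcal L^b_tf=\tfrac12\operatorname{div}_\theta(\sigma\sigma^T\nabla_\theta f)+b(t,\cdot)\cdot\nabla_\theta f .
$$

Let $\nu=(\nu_t)_{t\le T}$ be a weakly continuous family of probability measures on $\mathcal Z$ whose $(\omega,x)$-marginals equal $\mu\otimes dx$. Define

$$
v^\nu(t,z)=\int\Gamma(\theta,\omega,\bar\theta,\bar\omega)\Psi(x,\bar x)\,\nu_t(d\bar z).
$$

We call $\nu$ a *solution* if

$$
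\langle\nu_t,f\rangle=\langle\nu_0,f\rangle+\int_0^t\langle\nu_s,\mathcal L_s^{c+v^\nu}f\rangle\,ds,\qquad f\in\mathcal T,\ t\le T.
\tag{2.5}
$$

Every solution in the sense of [8] is of this kind. In particular, weak continuity follows from (2.5) applied to $f\in C_c^\infty$.

### 2.4. Results

Test functions take values in $\mathbf R$ or $\mathbf R^m$, and $\|\cdot\|_{L^p}$ is the norm of $L^p(\mathbf P)$.

**2.4.1. The $P$-nearest-neighbor case.** Let $d_R(\lambda,\lambda')$ be the supremum of $\|\langle\lambda-\lambda',f\rangle\|_{L^2}$ over all functions $f(z)=g(\theta,\omega)\chi_R(x-a)$, where $a\in\mathbf R^d$, $g$ is $1$-Lipschitz and $\|f\|_\infty\le1$.

**Theorem 2.4** ([8, Theorem 2.13]). *Under Assumption 2.1 and (H1), every solution $\nu$ satisfies*

$$
\sup_{t\le T}d_R(\nu^{(N)}_t,\nu_t)\le CN^{-(1\wedge d/2)},
$$

*where $C$ depends only on $T,d,m,L,\|\Gamma\|$ and $R$.*

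**2.4.2. The power-law case.** For $a\in D$ and $f$ Borel, set

$$
\begin{aligned}
\|f\|_a={}&\sup\frac{|x-a|^\alpha|f(\theta,\omega,x)-f(\theta',\omega',x)|}{|\theta-\theta'|+|\omega-\omega'|}+\sup|x-a|^\alpha|f(\theta,\omega,x)|\\
&+\sup\frac{\big||x-a|^{2\gamma}f(\theta,\omega,x)-|y-a|^{2\gamma}f(\theta,\omega,y)\big|}{|x-y|^\beta},
\end{aligned}
$$

where $x,y\neq a$. We put $f(\cdot,\cdot,a)=0$; the singular site is likewise left out of the lattice sums in [8]. When $\alpha=0$ one may keep this site, at a cost of at most $h^d$, which affects nothing below.

Let $\mathcal D_K=\{j/(2K):j\in\Lambda_K\}$. For $p\ge2$, define

$$
d^{(p)}_K(\lambda,\lambda')=\sup\Big\{\|\langle\lambda-\lambda',f\rangle\|_{L^p}:\ a\in\bigcup_{K'\le K}\mathcal D_{K'},\ \|f\|_a\le1\Big\},
$$

$$
d^{(p)}_\infty=\sum_{K\ge1}2^{-K}\varpi_K\,\big(d^{(p)}_K\wedge1\big),
$$

where the $\varpi_K\in(0,1]$ are arbitrary. The distance of [8] corresponds to one value of $p$, with conjugate exponent $q$, and to $\varpi_K=K^{-2d}e^{-CK^{dp/q}}$. Finally, for $N\geq2$, let

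$$
\varepsilon_N=
\begin{cases}
N^{-(\beta\wedge d/2)},&\alpha<d/2,\\[2pt]
N^{-((d-\alpha)\wedge1)}\ln N,&d/2\le\alpha<d .
\end{cases}
$$

**Theorem 2.5** (Law of large numbers in the power-law case). *Under Assumption 2.1 and (H2), for every $p\ge2$, every solution $\nu$ and all $N\ge2$, $K\ge1$,*

$$
\sup_{t\le T}d^{(p)}_K(\nu^{(N)}_t,\nu_t)\le CK^\alpha\varepsilon_N,
\qquad
\sup_{t\le T}d^{(p)}_\infty(\nu^{(N)}_t,\nu_t)\le C\varepsilon_N .
$$

*The constant $C$ depends only on $T,p,d,m,L,\|\Gamma\|$ and the constants in (H2).*

This contains the main result of [8], Theorem 2.18. For $\alpha\ge d/2$ the rates are the same. For $\alpha<d/2$ the rate in [8] is $N^{-(\gamma\wedge1)}$, and $\beta\wedge d/2\ge\gamma\wedge1$ because $\alpha\le\gamma<d/2$. In that regime, taking $\gamma$ close to $d/2$ gives $\varepsilon_N=N^{-(1\wedge d/2)}$, the rate conjectured in [8].

### 2.5. Well-posedness and optimality

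The next two statements are complements. They are not used in the proofs of the theorems.

**Proposition 2.6** ([8, Proposition 2.19]). *Equation (2.5) has exactly one solution.*

**Proposition 2.7.** *Assume (H2) with $\beta>0$, and suppose that $\zeta\otimes\mu$ is not a Dirac mass. Then $\sup_{t\le T}d_\infty^{(p)}(\nu^{(N)}_t,\nu_t)\ge C^{-1}\varepsilon_N$ for some $C$ and all large $N$.*

## 3. The nonlinear process

Fix a solution $\nu$, and write $v=v^\nu$ and $b=c+v$. The $x$-marginal of $\nu_t$ is Lebesgue measure. Hence $v$ is bounded by $S\|\Gamma\|$ and is $S\|\Gamma\|$-Lipschitz in $\theta$. It is also continuous in $t$: replacing $\Psi(x,\cdot)$ by a continuous function close to it in $L^1(D)$ changes $v(\cdot,z)$ by a uniformly small amount.

**Lemma 3.1.** *At most one weakly continuous family $(\rho_t)$ of probability measures on $\mathcal Z$ satisfies the linear equation*

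$$
\langle\rho_t,f\rangle=\langle\nu_0,f\rangle+\int_0^t\langle\rho_s,\mathcal L^b_sf\rangle\,ds,\qquad f\in\mathcal T,\ t\le T.
\tag{3.1}
$$

The proof is in the Appendix.

Let $(X_0,\omega,U)$ have law $\nu_0$, and let $B$ be an independent Brownian motion. The *nonlinear process* is the solution of

$$
dX_t=b(t,X_t,\omega,U)\,dt+\sigma\,dB_t .
\tag{3.2}
$$

By Itô's formula, the laws of $(X_t,\omega,U)$ solve (3.1). So does $\nu$, by (2.5). Lemma 3.1 therefore gives

$$
\nu_t=\operatorname{Law}(X_t,\omega,U).
\tag{3.3}
$$

*Proof of Proposition 2.6.* For a continuous process $Y$ on the same probability space, put $\nu^Y_t=\operatorname{Law}(Y_t,\omega,U)$. Let $\Phi(Y)$ solve (3.2) with drift $c+v^{\nu^Y}$. Write $\mathfrak d_t(Y,Y')=\operatorname{ess\,sup}\sup_{s\le t}|Y_s-Y'_s|$. Since $\Gamma$ is bounded and Lipschitz,

$$
|v^{\nu^Y}-v^{\nu^{Y'}}|(t,z)\le S\|\Gamma\|\,\big(\mathfrak d_t(Y,Y')\wedge2\big).
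$$

By (2.4) and Gronwall's lemma,

$$
\mathfrak d_t(\Phi(Y),\Phi(Y'))\le C\int_0^t\big(\mathfrak d_s(Y,Y')\wedge2\big)\,ds .
$$

Picard iteration then gives a unique fixed point $Y$. By Itô's formula, $\nu^Y$ is a solution. By (3.3), every solution comes from a fixed point. ∎

## 4. The coupling estimate

### 4.1. Cells and statement of the estimate

The cubes $\Delta_j=hj+[-h/2,h/2]^d$, $j\in\Lambda_N$, have volume $h^d$ and tile $D$ up to a null set. Since $x_j-hj=hj/(2N)$, we have $x_j\in\Delta_j$. In particular, $|y-x_j|\le\sqrt d\,h$ for $y\in\Delta_j$.

Let $f$ be a Borel function on $\mathcal Z$, continuous in $(\theta,\omega)$. Let $w_j=w_j(f)$ be the smallest constant such that, for all $\theta,\theta',\omega$,

$$
|f(\theta,\omega,x_j)|\le w_j,\qquad|f(\theta,\omega,x_j)-f(\theta',\omega,x_j)|\le w_j|\theta-\theta'| .
$$

For $y\in\Delta_j$, let $\operatorname{osc}_f(y)=\sup_{\theta,\omega}|f(\theta,\omega,y)-f(\theta,\omega,x_j)|$. Define

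$$
M_N(f)=h^d\sum_jw_j,\qquad E_N(f)=h^d\Big(\sum_jw_j^2\Big)^{1/2}+\int_D\operatorname{osc}_f(y)\,dy .
$$

The two terms of $E_N$ are a sampling error and a Riemann-sum error.

We regard $\psi_i=\Psi(x_i,\cdot)$ as a function on $\mathcal Z$ depending only on the position, and put

$$
S_N=\max_iM_N(\psi_i),\qquad
\eta_N=\max_i\Big\{E_N(\psi_i)+\sup_{x\in\Delta_i}\int_D|\Psi(x,y)-\Psi(x_i,y)|\,dy\Big\}.
$$

**Proposition 4.1.** *For every $p\ge2$, every solution $\nu$, and every $f$ with $E_N(f)<\infty$,*

$$
\sup_{t\le T}\|\langle\nu^{(N)}_t-\nu_t,f\rangle\|_{L^p}\le C\big(M_N(f)\,\eta_N+E_N(f)\big),
$$

*where $C$ depends only on $T,p,m,L,\|\Gamma\|$ and an upper bound for $S_N$.*

### 4.2. The independent system

Let $U_j$ be uniform in $\Delta_j$, with the $U_j$ independent of each other and of all other variables. Define $\bar\theta_j$ by

$$
d\bar\theta_j=b(t,\bar\theta_j,\omega_j,U_j)\,dt+\sigma\,dB_j,\qquad\bar\theta_j(0)=\theta_j(0).
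$$

The triples $(\bar\theta_j,\omega_j,U_j)$ are independent. The $j$th one has the law of $(X,\omega,U)$ conditioned on $U\in\Delta_j$. Hence (3.3) becomes

$$
\langle\nu_t,f\rangle=h^d\sum_j\mathbf E f(\bar\theta_j(t),\omega_j,U_j).
\tag{4.1}
$$

Put $\bar\nu^{(N)}_t=h^d\sum_j\delta_{(\bar\theta_j(t),\omega_j,x_j)}$. Note that this measure uses the lattice points $x_j$, not the $U_j$.

**Lemma 4.2.** *We have $\|\langle\bar\nu^{(N)}_t-\nu_t,f\rangle\|_{L^p}\le C_{p,m}E_N(f)$.*

*Proof.* The variables $\xi_j=f(\bar\theta_j(t),\omega_j,x_j)$ are independent, and $|\xi_j|\le w_j$. By (4.1),

$$
\langle\bar\nu^{(N)}_t-\nu_t,f\rangle=h^d\sum_j(\xi_j-\mathbf E\xi_j)+h^d\sum_j\mathbf E\big[f(\bar\theta_j(t),\omega_j,x_j)-f(\bar\theta_j(t),\omega_j,U_j)\big].
$$

The second term is bounded by $h^d\sum_j\mathbf E\operatorname{osc}_f(U_j)=\int_D\operatorname{osc}_f$.

For the first term, recall the Marcinkiewicz–Zygmund inequality [3, Section 10.3]: independent centered real variables $Y_j$ satisfy $\|\sum Y_j\|_{L^p}\le C_p\|(\sum Y_j^2)^{1/2}\|_{L^p}$. Applied to each coordinate, it bounds the $L^p$ norm of the first term by $C_{p,m}h^d(\sum_jw_j^2)^{1/2}$. ∎

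### 4.3. Proof of Proposition 4.1

*Step 1: the error in the drift.* Let

$$
R_i(t)=h^d\sum_j\Gamma(\bar\theta_i,\omega_i,\bar\theta_j,\omega_j)\Psi(x_i,x_j)-v(t,\bar\theta_i,\omega_i,U_i).
$$

For deterministic $(\theta,\omega)$, put

$$
g^{\theta,\omega}(\bar z)=\Gamma(\theta,\omega,\bar\theta,\bar\omega)\Psi(x_i,\bar x),\qquad F(\theta,\omega)=\langle\bar\nu^{(N)}_t-\nu_t,g^{\theta,\omega}\rangle .
$$

Then

$$
R_i(t)=F(\bar\theta_i,\omega_i)+\big[v(t,\bar\theta_i,\omega_i,x_i)-v(t,\bar\theta_i,\omega_i,U_i)\big].
$$

The bracket is at most $\|\Gamma\|\int_D|\Psi(x_i,y)-\Psi(U_i,y)|\,dy\le\|\Gamma\|\eta_N$.

Since $\Psi(x_i,x_i)=0$, the random function $F$ involves only the sites $j\ne i$. It is therefore independent of $(\bar\theta_i,\omega_i)$. Moreover $E_N(g^{\theta,\omega})\le\|\Gamma\|E_N(\psi_i)$. Conditioning on $(\bar\theta_i,\omega_i)$ and applying Lemma 4.2, we obtain

$$
\|R_i(t)\|_{L^p}\le C\eta_N .
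\tag{4.2}
$$

*Step 2: Gronwall's lemma.* Let $\delta_i=\theta_i-\bar\theta_i$. The noise cancels, so Assumption 2.1 and (2.4) give

$$
|\delta_i(t)|\le\int_0^t\Big(L|\delta_i|+\|\Gamma\|\,h^d\sum_j\Psi(x_i,x_j)\big(|\delta_i|+|\delta_j|\big)+|R_i|\Big)ds .
$$

The function $e(t)=\max_i\|\delta_i(t)\|_{L^p}$ is bounded on $[0,T]$, because both interaction terms are bounded and $c$ is one-sided Lipschitz. Minkowski's inequality and (4.2) give

$$
e(t)\le\big(L+2\|\Gamma\|S_N\big)\int_0^te(s)\,ds+CT\eta_N .
$$

Hence $e(t)\le C\eta_N$ for all $t\le T$.

*Step 3: conclusion.* We have $|\langle\nu^{(N)}_t-\bar\nu^{(N)}_t,f\rangle|\le h^d\sum_jw_j|\delta_j(t)|$. The $L^p$ norm of the right side is at most $M_N(f)e(t)$. Adding the bound of Lemma 4.2 completes the proof. ∎

It remains to estimate the deterministic quantities $M_N$, $E_N$, $S_N$ and $\eta_N$.

## 5. Law of large numbers in the $P$-nearest-neighbor case

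*Proof of Theorem 2.4.* Let $f=g\,\chi_R(\cdot-a)$ be as in the definition of $d_R$. Then $w_j\le C$ and $\operatorname{osc}_f\le2$. Moreover, $\operatorname{osc}_f$ vanishes on every cell that does not meet the boundary of $a+[-R,R]^d$. The other cells lie within distance $h$ of one of $2d$ hyperplanes parallel to the faces of $D$, so their total volume is at most $4dh$. Thus

$$
M_N(f)\le C,\qquad E_N(f)\le C(h^{d/2}+h).
$$

The same bounds hold for $\psi_i$, where the convention $\Psi(x_i,x_i)=0$ adds one exceptional cell. For $x\in\Delta_i$, the cubes of side $2R$ centered at $x$ and $x_i$ have a symmetric difference of volume at most $Ch$.

Hence $S_N\le C$ and $\eta_N\le C(h^{d/2}+h)$. Proposition 4.1 with $p=2$ gives the theorem. ∎

## 6. Law of large numbers in the power-law case

Assume (H2) throughout this section.

### 6.1. The upper bound

**Lemma 6.1.** *Let $a\in D$ and $K\ge1$ be such that $|x_j-a|\ge h/K$ whenever $x_j\ne a$. If $\|f\|_a\le1$, then*

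$$
M_N(f)\le CK^\alpha,\qquad E_N(f)\le CK^\alpha\varepsilon_N,
$$

*where $C$ depends only on $d$, $\alpha$ and $\gamma$.*

*Proof.* Write $r=|y-a|$. In polar coordinates,

$$
J(s):=\int_D(r+h)^{-s}dy\le C
\begin{cases}
1,&s<d,\\ \ln(1/h),&s=d,\\ h^{d-s},&s>d.
\end{cases}
$$

*The weights.* Let $y\in\Delta_j$ and $r_j=|x_j-a|$. If $r_j\ne0$, then $r+h\le r_j+(\sqrt d+1)h\le CKr_j$ and $w_j\le r_j^{-\alpha}$. If $r_j=0$, then $w_j=0$. In both cases,

$$
w_j\le CK^\alpha(r+h)^{-\alpha}.
\tag{6.1}
$$

Integrating (6.1) and its square over each cell gives

$$
M_N(f)\le CK^\alpha J(\alpha)\le CK^\alpha,\qquad h^d\Big(\sum_jw_j^2\Big)^{1/2}\le CK^\alpha h^{d/2}J(2\alpha)^{1/2}.
$$

*The oscillation near $a$.* On $\{r\le2\sqrt d\,h\}$, we use $\operatorname{osc}_f(y)\le r^{-\alpha}+w_j\le CK^\alpha r^{-\alpha}$. The integral over this region is at most $CK^\alpha h^{d-\alpha}$.

*The oscillation away from $a$.* On $\{r>2\sqrt d\,h\}$, we have $|r-r_j|\le\sqrt d\,h\le r/2$. Omitting $(\theta,\omega)$ from the notation,

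$$
r^{2\gamma}\big(f(y)-f(x_j)\big)=\big[r^{2\gamma}f(y)-r_j^{2\gamma}f(x_j)\big]+\big(r_j^{2\gamma}-r^{2\gamma}\big)f(x_j).
$$

The bracket is at most $Ch^\beta$ in norm, because $\|f\|_a\le1$. The last term is at most $Ch\,r^{2\gamma-\alpha-1}$. This is also at most $Ch^\beta$: use $r\le\sqrt d$ if $2\gamma-\alpha\ge1$, and $r\ge h$ otherwise. So $\operatorname{osc}_f(y)\le Ch^\beta(r+h)^{-2\gamma}$ on this region.

Altogether,

$$
E_N(f)\le CK^\alpha\Big(h^{d/2}J(2\alpha)^{1/2}+h^{d-\alpha}+h^\beta J(2\gamma)\Big).
$$

If $\alpha<d/2$, then $2\alpha\le2\gamma<d$, and the parenthesis is at most $C(h^{d/2}+h^\beta)$. If $\alpha\ge d/2$, then $2\gamma=d$ and $\beta=(d-\alpha)\wedge1$, and it is at most $Ch^\beta\ln(1/h)$. In both cases it is at most $C\varepsilon_N$. ∎

*Proof of Theorem 2.5.* By (2.1) and (2.3), $\|\psi_i\|_{x_i}\le\mathcal I_1+\mathcal I_3$. Distinct lattice points are at distance at least $1/(2N)\ge h$, so Lemma 6.1 applies to $\psi_i$ with $K=1$. It gives $S_N\le C$ and $E_N(\psi_i)\le C\varepsilon_N$. By (2.2), for $x\in\Delta_i$,

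$$
\int_D|\Psi(x,y)-\Psi(x_i,y)|\,dy\le Ch^{(d-\alpha)\wedge1}\le C\varepsilon_N .
\tag{6.2}
$$

Hence $\eta_N\le C\varepsilon_N$.

Now let $a\in\mathcal D_{K'}$ with $K'\le K$, and let $\|f\|_a\le1$. The coordinates of $x_j-a$ are integer multiples of $1/(2NK')$. So $|x_j-a|\ge h/K$ unless $x_j=a$. Lemma 6.1 and Proposition 4.1 give

$$
\sup_{t\le T}\|\langle\nu^{(N)}_t-\nu_t,f\rangle\|_{L^p}\le CK^\alpha\varepsilon_N .
$$

This is the first bound. The second follows because $\sum_K2^{-K}K^\alpha<\infty$. ∎

**Remark 6.2.** For $\alpha=d-1\ge1$, the weight $|x-y|^{-\alpha}$ satisfies (2.2) only up to a logarithm. Splitting the integral at $|y-x_i|=2\sqrt d\,h$ bounds the left side of (6.2) by $Ch\ln(1/h)\le C\varepsilon_N$. Since (2.2) is used nowhere else, the theorem holds for this weight too.

### 6.2. The lower bound

*Proof of Proposition 2.7.* It suffices to bound $d_1^{(p)}$ from below. We take $a=0\in\mathcal D_1$ and $t=0$.

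First let $f=g(\theta,\omega)\mathbf 1_{x\ne0}$, where $g$ is bounded and Lipschitz, with positive variance under $\zeta\otimes\mu$. Then $\|f\|_0<\infty$, and $\langle\nu^{(N)}_0,f\rangle$ has variance of order $N^{-d}$. Hence $d_1^{(p)}\ge C^{-1}N^{-d/2}$.

Next put $s=2\gamma-\alpha$ and

$$
f_N(x)=|x|^{-2\gamma}\min\big\{\operatorname{dist}(x,\mathcal D_N)^\beta,\ |x|^s\big\}.
$$

Both entries of the minimum are $\beta$-Hölder uniformly in $N$, so $\|f_N\|_0\le C$. Also $\langle\nu^{(N)}_0,f_N\rangle=0$.

For $|x|\ge\tau_N:=(\sqrt d/N)^{\beta/s}$, the minimum equals its first entry. The average of that entry over a mesh cube of $\mathcal D_N$ is a constant times $N^{-\beta}$. For large $N$, every mesh cube meeting $\{|x|\geq2\tau_N\}$ lies in $\{|x|\ge\tau_N\}$, and $|x|$ varies on it by a factor at most $2$. Therefore

$$
\langle\nu_0,f_N\rangle\ge C^{-1}N^{-\beta}\int_{2\tau_N\le|x|\le1/2}|x|^{-2\gamma}dx .
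$$

The right side is of order $N^{-\beta}$ if $2\gamma<d$, and of order $N^{-\beta}\ln N$ if $2\gamma=d$. The two lower bounds together give $C^{-1}\varepsilon_N$. ∎

## Appendix: Proof of the linear uniqueness lemma

Lemma 3.1 can be deduced from the superposition principle [4, 13]. We give a direct proof instead. It is a version of Holmgren's duality method localized by a Lyapunov function, a standard combination for Fokker–Planck equations; see for instance [10].

*Proof of Lemma 3.1.* Let $\rho$ and $\rho'$ solve (3.1). Fix $t\le T$, $\lambda\in(0,1)$, and $f\in\mathcal T$ with $0\le f\le1$.

Suppose that $\phi(s,\cdot)$ and $\partial_s\phi(s,\cdot)$ belong to $\mathcal T$, with bounds and supports uniform in $s$. Then

$$
\langle\rho_t,\phi(t)\rangle=\langle\nu_0,\phi(0)\rangle+\int_0^t\langle\rho_s,(\partial_s+\mathcal L^b_s)\phi\rangle\,ds .
\tag{A.1}
$$

To see this, apply (3.1) to $\phi(0)$ on $[0,t]$ and to $\partial_r\phi(r)$ on $[r,t]$, integrate in $r$, and use Fubini's theorem.

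*A barrier.* Let $V=1+|\theta|^2+|\omega|^2+|c(0,\omega)|^2$. Since

$$
\theta\cdot b\le L|\theta|^2+|\theta|\big(|c(0,\omega)|+S\|\Gamma\|\big),
$$

we have $\mathcal L^b_sV\le AV$ for some $A\ge0$. Thus $W(s,z)=\lambda e^{A(T-s)}V(z)$ satisfies $(\partial_s+\mathcal L^b_s)W\le0$. Also $W>1$ outside $Q=\{|\theta|^2+|\omega|^2\le1/\lambda\}$.

*A smooth dual problem.* Take a smooth compactly supported $\chi(\theta,\omega)\in[0,1]$ equal to $1$ near $Q$. The drift $\chi b$ is bounded and one-sided Lipschitz in $\theta$, with some constant $L'\geq0$. Indeed, with primes denoting evaluation at $\theta'$,

$$
\chi b-\chi'b'=\chi(b-b')+(\chi-\chi')b',
$$

and by symmetry we may assume that $(\theta',\omega)$ lies in the support of $\chi$, where $b$ is bounded.

Let $b_k$ be the mollification of $\chi b$ in $\theta$ at scale $1/k$. The $b_k$ are uniformly bounded, have one-sided Lipschitz constant $L'$, and converge to $b$ pointwise on $Q$.

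Put $u_k(s,z)=\mathbf Ef(Y_t,\omega,x)$, where $dY_r=b_k(r,Y_r,\omega,x)\,dr+\sigma\,dB_r$ and $Y_s=\theta$. The drift $b_k$ and its $\theta$-derivatives are bounded and continuous in $(s,\theta)$. For such a drift, with no ellipticity required, Kolmogorov's backward equation holds in the classical sense [5, Chapter 5, Theorem 6.1]:

$$
(\partial_s+\mathcal L^{b_k}_s)u_k=0,\qquad u_k(t)=f .
$$

The noise is additive, so $\theta\mapsto Y_t$ is the flow of an ordinary differential equation. Its derivatives of each order have deterministic bounds, and the first is bounded by $e^{L'T}$. Hence $u_k$ and $\partial_su_k$ have bounded $\theta$-derivatives of all orders, and

$$
0\le u_k\le1,\qquad|\nabla_\theta u_k|\le G:=e^{L'T}\|\nabla_\theta f\|_\infty .
$$

*Comparison.* Choose a smooth convex function $\Theta$ that vanishes on $(-\infty,0]$ and satisfies $0\le\Theta'\le1$ and $\Theta(r)\ge r-\lambda$. The function $\phi=\Theta(u_k-W)$ vanishes outside $Q$, so it is admissible in (A.1). By convexity,

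$$
(\partial_s+\mathcal L^b_s)\phi\ge\Theta'(u_k-W)\,(\partial_s+\mathcal L^b_s)(u_k-W)\ge-G\,|b-b_k|\,\mathbf 1_Q .
$$

Moreover $\phi(t)\le f$ and $\phi(0)\ge u_k(0)-\lambda-(W(0)\wedge1)$. By (A.1) and dominated convergence, as $k\to\infty$,

$$
\langle\rho_t,f\rangle\ge\langle\nu_0,u_k(0)\rangle-\lambda-\langle\nu_0,W(0)\wedge1\rangle-o(1).
$$

The same argument, applied to $\rho'$ and $\Theta(1-u_k-W)$, gives

$$
1-\langle\rho'_t,f\rangle\ge1-\langle\nu_0,u_k(0)\rangle-\lambda-\langle\nu_0,W(0)\wedge1\rangle-o(1).
$$

Add these two inequalities, let $k\to\infty$, and then let $\lambda\to0$. We obtain $\langle\rho_t,f\rangle\ge\langle\rho'_t,f\rangle$. Exchanging $\rho$ and $\rho'$ gives equality. Such functions $f$ determine a measure, so $\rho_t=\rho'_t$. ∎
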